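\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Optimal Mediation with a Normal Prior}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Optimal mediation in the constant-bias Crawford--Sobel model was solved in 2009 for the uniform prior. We solve it exactly for the normal prior, at every bias. The optimum is unique. Low types obtain their ideal action, a middle interval is pooled, and each high type is either revealed or given the ideal action of one low type. The matching of high to low types is negative assortative and solves a pair of differential equations. In contrast to the uniform case, there is no bias at which an unmediated conversation attains the optimum. We also solve the problem for all priors on an interval with concave tail means, at every bias that makes cheap talk uninformative.

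\medskip
\noindent\textsc{Keywords}: mediation, cheap talk, communication equilibrium, rationing, duality.\\
\textsc{JEL}: C72, D82, D83.
\end{abstract}

\section{Introduction}

Advisers often want more than the people they advise. A division manager wants a larger budget than headquarters would choose, and a physician may favor more treatment than her patient would. Direct advice is then coarse \citep{CS}. A mediator can improve it by hearing the adviser in private and passing on a random recommendation. He cannot compel anyone, so the adviser must be willing to tell him the truth and the decision maker must be willing to follow him.

What is the best a mediator can do, and can the parties do as well without him? \citet{GHPS} answered both questions for quadratic losses, a constant bias $b$, and a state uniform on $[0,1]$. For $b\le1/2$ the least loss is $b(1-b)/3$. Finitely many recommendations attain it, and so does a finite unmediated conversation when $b\le1/8$. Their argument rests on an identity that ties welfare to the payoff of the lowest type. The identity depends on the shape of the prior, and under a normal prior there is no lowest type. To our knowledge the optimal mechanism for a normal prior has not been found at any positive bias.

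Our first result, Theorem~\ref{thm:main}, finds it at every bias. Senders below a cutoff obtain exactly the action they like best. An interval above the cutoff is pooled. Every higher type is paired with one low type, and the higher he is, the lower his partner. The mediator sometimes reveals the high type and otherwise recommends the partner's ideal action. The high type supplies just enough weight for the receiver to accept an action that would be too high for the partner alone.

Our second result, Theorem~\ref{thm:talk}, shows that no equilibrium of a face-to-face conversation attains this optimum. This holds however small the bias is, and even if the conversation has infinitely many rounds.

The approach comes from the analysis of data disclosure in \citet{Sun}. There, incentive compatibility is reduced to the monotonicity of one index, a third party's obedience is priced by a multiplier, and the solution rations the favorable message among high types. We carry this scheme to a problem without transfers. When the prior has concave tail means, aggregate obedience constraints suffice for large biases, and rationing at constant odds is optimal (Proposition~\ref{prop:concave}). For the normal prior we price obedience action by action. The main work is to construct that price and to bound its curvature.

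Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:index} develops the method, Section~\ref{sec:normal} treats the normal prior, and Section~\ref{sec:other} treats other priors. All proofs are in the Appendix.

\subsection{Related literature}

The closest paper is \citet{GHPS}. Their bound is attained by the noisy talk of \citet{BBK} and, for small biases, by the conversations of \citet{KM}. \citet{Whitmeyer} attributes this literature's focus on the uniform prior to the difficulty of the problem, and the uniform formula remains the benchmark in current work such as \citet{JR}. For other priors, \citet{Ivanov} gives conditions under which mediation improves on no communication. \citet{AR} identify quadratic games in which one round of cheap talk already attains the mediated optimum. \citet{MS} study mediation with two types, \citet{Salamanca} develops duality for finite games, and \citet{CD} treat state-independent sender preferences. \citet{Kazikli} analyze unmediated cheap talk with normal and other log-concave priors.

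Several of our tools are borrowed. The description of incentives by the mean action is in \citet{GHPS} and \citet{KoM}. Lagrangian verification is familiar from delegation \citep{AB}. Pairwise negative assortative signals arise in persuasion \citep{KCW}, and related couplings arise in martingale transport \citep{BJ}. Those two problems have no truth-telling constraint. Here full revelation would be optimal without that constraint, so incentives alone produce the matching.

\section{An Illustrative Example}\label{sec:example}

Let the state be $0$ with probability $1/5$ and $1$ otherwise. The receiver wants to match the state, and the sender wants an action higher by $2/3$. One round of cheap talk conveys nothing. The high type always induces the highest available action, which lies in $[4/5,1]$, and the low type prefers that action to being identified. The receiver's quadratic loss is the prior variance, $4/25$.

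Now let a mediator recommend $2/3$ after a low report. After a high report he recommends $2/3$ or $1$ with equal probability. The posterior mean at the recommendation $2/3$ is $2/3$, so the receiver obeys. The low type obtains his ideal action and the high type prefers his lottery to $2/3$, so both are truthful. The loss falls to $2/15$.

The high type's access to his preferred recommendation is rationed, and the rationing makes the low type's ideal action credible. The optimum for a normal prior contains a continuum of such pairs, arranged so that no type wants to join another pair.

\section{Model}\label{sec:model}

A sender privately observes a state $\theta$ with distribution $F$ and density $f$. A receiver chooses $a\in\R$. Her loss is $(a-\theta)^2$ and his is $(a-\theta-b)^2$, where $b>0$. Except in Section~\ref{sec:other}, $F$ is standard normal.

By the revelation principle \citep{Myerson}, a mediation \emph{mechanism} is a Markov kernel $\pi(da\mid\theta)$ from reports to recommendations. It is \emph{feasible} if
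\begin{align}
L(\theta)\equiv\int(a-\theta-b)^2\,\pi(da\mid\theta)&\le\int(a-\theta-b)^2\,\pi(da\mid\theta')\quad\text{for all }\theta,\theta',\tag{IC}\label{IC}\\
\E[\theta\mid a]&=a\quad\text{almost surely}.\tag{O}\label{O}
\end{align}
It is \emph{optimal} if it minimizes $\E(a-\theta)^2$ among feasible mechanisms. By \eqref{O}, $\E L=\E(a-\theta)^2+b^2$, so the parties rank feasible mechanisms identically ex ante. Uniqueness always means uniqueness up to a null set of types.

\subsection{Discussion of the assumptions}

\noindent\textbf{Normalization.} A prior $N(\mu,\sigma^2)$ with any bias $b\ne0$ reduces to ours, with bias $|b|/\sigma$, by an affine change of variables.

\noindent\textbf{The class of mechanisms.} We impose no monotonicity, smoothness or finiteness on $\pi$. Every equilibrium outcome of every communication protocol is feasible.

\section{A Monotone Index and the Price of Obedience}\label{sec:index}

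The sender's type interacts with a lottery only through its mean. Write $y(\theta)=\int a\,\pi(da\mid\theta)$ for this index.

\begin{lemma}[The index]\label{lem:index}
A mechanism with finite $L$ satisfies \eqref{IC} if and only if $y$ is nondecreasing and $L$ is locally Lipschitz with $L'=2(\theta+b-y)$ almost everywhere. In a feasible mechanism, $L$ and $y$ are finite and grow at most polynomially.
\end{lemma}

Attach a multiplier $h(\theta)$ to the envelope condition and a multiplier $g(a)$ to obedience. The Lagrangian is the expectation of
\begin{equation}\label{eq:Phi}
\Phi(\theta,a)=A(\theta)(a-\theta-b)^2-h(\theta)(a-\theta-b)+g(a)(a-\theta),
\qquad A=1+\tfrac12(h'-\theta h).
\end{equation}

\begin{lemma}[Verification]\label{lem:verify}
Let $h$ be locally Lipschitz with $h$ and $h'$ of polynomial growth, and let $g$ be Borel with at most linear growth. Suppose $\pi^*$ is feasible and, for almost every $\theta$, $\pi^*(\cdot\mid\theta)$ is concentrated on the minimizers of $\Phi(\theta,\cdot)$. Then $\pi^*$ is optimal, and every optimal mechanism is concentrated on those minimizers.
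\end{lemma}

\section{The Normal Prior: Rationed Revelation}\label{sec:normal}

\subsection{The structure of optimal mediation}

The mechanism is built from a pool $[x_0,t]$ and two functions on $[t,\infty)$, a partner $x(\theta)$ and a weight $r(\theta)$. They solve
\begin{gather}
x'=-\,r\,\frac{f(\theta)}{f(x)},\qquad
\frac{d}{d\theta}\big[(\theta-x+b)\,r\big]=2(1+r),\label{eq:ode}\\
\E[\theta\mid x_0\le\theta\le t]=x_0+b,\qquad x(t)=x_0,\qquad r(t)=\frac{t-x_0-b}{b},\label{eq:start}\\
\lim_{\theta\to\infty}x(\theta)=-\infty.\label{eq:end}
\end{gather}
Given $x_0$, conditions \eqref{eq:ode}--\eqref{eq:start} determine everything else. Condition \eqref{eq:end} then selects $x_0$.

\begin{theorem}[Optimal mediation]\label{thm:main}
Let the prior be standard normal and let $b>0$.
\begin{itemize}
\item[(i)] \emph{(Construction.)} The system \eqref{eq:ode}--\eqref{eq:end} has exactly one solution. The function $x$ is strictly decreasing, and
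\[
p(\theta)=\frac{b\,r(\theta)}{\theta-x(\theta)-b}
\]
satisfies $p(t)=1$ and $0<p(\theta)<1$ for $\theta>t$.
\item[(ii)] \emph{(The optimum.)} The unique optimal mechanism $\pi^*$ recommends
\[
a=\begin{cases}
\theta+b&\text{if }\theta<x_0,\\
x_0+b&\text{if }x_0\le\theta\le t,\\
x(\theta)+b\ \text{ with probability }p(\theta),\text{ and }\theta\text{ otherwise}&\text{if }\theta>t.
\end{cases}
\]
\item[(iii)] \emph{(Value.)} The receiver's least expected loss is
\[
\int_{x_0}^t(\theta-x_0-b)^2\,dF+b\int_t^\infty r(\theta)\,\big(\theta-x(\theta)\big)\,dF.
\]
\end{itemize}
\end{theorem}

The first equation in \eqref{eq:ode} is obedience within a pair: the mass of high types sent to the action $x+b$ lifts its posterior mean from $x$ to $x+b$. The second is the envelope condition for high types. Condition \eqref{eq:end} says that low types and high types are used up together.

Uniqueness implies that every mechanism with countably many actions is strictly suboptimal, and so is every deterministic mechanism. Moreover, at every bias the receiver learns the state exactly with positive probability.

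\subsection{Conversation cannot replace the mediator}

A \emph{conversation} has rounds $1,2,\dots$, finite or infinite in number, as in \citet{AH}. In each round the parties simultaneously send public messages from standard Borel spaces. The receiver acts after seeing the whole transcript. In an equilibrium, the receiver and every type of the sender use best-response behavior strategies.

\begin{theorem}[Unmediated talk is suboptimal]\label{thm:talk}
Under the normal prior, for every $b>0$, every equilibrium of every conversation gives both parties a strictly larger expected loss than $\pi^*$.
\end{theorem}

In a conversation that reproduced $\pi^*$, a high type would have to imitate his partner with probability $p(\theta)$. He strictly prefers to be revealed, so he would stop imitating.

\section{Other Priors: Rationing at Constant Odds}\label{sec:other}

Now let $F$ have a positive continuous density on $[0,1]$ and mean $\mu$. Write $m_+(t)=\E[\theta\mid\theta>t]$ and $m_-(t)=\E[\theta\mid\theta<t]$, extended continuously to $[0,1]$, and let
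\[
b_0=\max_{t\in[0,1]}\Big\{\tfrac12\big(m_+(t)+m_-(t)\big)-t\Big\}.
\]
The maximand is negative at $t=1$. So for $b<b_0$ it equals $b$ at some interior $t$, which is the cutoff of a two-action cheap-talk equilibrium. Hence $b\ge b_0$ whenever one-shot cheap talk has no informative equilibrium.

\begin{proposition}[Concave tail means]\label{prop:concave}
Let $m_+$ be concave and $b\ge b_0$. The receiver's least expected loss is $\operatorname{Var}\theta-W^*$, where
\[
W^*=\max_{t\in[0,1]}\big(m_+(t)-\mu\big)\big(m_+(t)+\mu-2t-2b\big).
\]
If $W^*>0$ and $t$ is a maximizer, an optimal mechanism gives types below $t$ the action $a_1=2(t+b)-m_+(t)$, and gives all higher types one lottery over $a_1$ and $a_2=m_+(t)$.
\end{proposition}

For the uniform prior and $b\in[1/4,1/2]$ this returns the loss $b(1-b)/3$ of \citet{GHPS}. The mechanism has the form found by \citet{Sun}: a sure outcome below a cutoff and constant odds above it.

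\section{Conclusion}

With a normal prior, the optimal mediator gives low types their ideal actions and makes those actions credible by rationing the revelation of high types. Two conclusions from the uniform case fail at every bias: finitely many actions do not suffice, and conversation does not attain the optimum. We have not solved the problem for arbitrary priors. The system \eqref{eq:ode}--\eqref{eq:end} can be written for other densities, but our estimates use normality, and Proposition~\ref{prop:concave} shows that other forms occur.

\appendix

\section{Proofs for Section \ref{sec:index}}

\noindent\textbf{Proof of Lemma~\ref{lem:index}.}
Let $U(\theta)=(\theta+b)^2-L(\theta)$. Condition \eqref{IC} reads $U(\theta)\ge U(\theta')+2y(\theta')(\theta-\theta')$. This says that $U$ is convex with subgradient $2y$, which is the stated condition.

In a feasible mechanism, \eqref{O} gives $\E a=0$ and $\E a^2\le1$. Averaging \eqref{IC} over $\theta'\sim F$ gives $L(\theta)\le(\theta+b)^2+1$. Finally, $2y(\theta)$ lies between $U(\theta)-U(\theta-1)$ and $U(\theta+1)-U(\theta)$. $\square$

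\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:verify}.}
Fix a feasible mechanism. Since $2(A-1)f=(hf)'$, integration by parts and Lemma~\ref{lem:index} give
\[
\E[(A-1)L]=-\tfrac12\E[hL']=\E[h\,(y-\theta-b)].
\]
The growth conditions ensure integrability and remove the boundary terms. By \eqref{O}, $\E[g(a)(a-\theta)]=0$. Hence $\E\Phi=\E L$ for every feasible mechanism, and both claims follow. $\square$

\section{Proofs for Section \ref{sec:normal}}

We first construct the mechanism (Lemma~\ref{lem:match}) and the multipliers for high types (Lemma~\ref{lem:mult}). We then bound the curvature of $g$ (Lemma~\ref{lem:curv}) and apply Lemma~\ref{lem:verify}.

For a solution of \eqref{eq:ode}--\eqref{eq:start}, define the functions
\[
n=x+b,\qquad D=\theta-x+b,\qquad Y=rD,\qquad s=\theta+x,\qquad v=-x'=r\,e^{-s(D-b)/2},
\]
and the constants
\[
n_0=x_0+b,\qquad d=t-n_0,\qquad \omega=\tfrac12(t-x_0)=\tfrac12(b+d),\qquad s_0=x_0+t.
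\]
Thus $D(t)=d+2b$ and $r(t)=d/b$. The equations give
\begin{equation}\label{eq:flow}
D'=1+v,\qquad s'=1-v,\qquad Y'=2(1+r),\qquad Dr'=2+r(1-v).
\end{equation}
Let $\E_0$ denote expectation under the prior conditioned on $[x_0,t]$. Under it, $\iota=\theta-s_0/2$ has density proportional to $\exp(-s_0\iota/2-\iota^2/2)$ on $[-\omega,\omega]$. Therefore
\begin{equation}\label{eq:tanh}
\E_0\big[\iota\,\big|\,|\iota|\big]=-|\iota|\tanh(s_0|\iota|/2).
\end{equation}

\begin{lemma}[The matching]\label{lem:match}
The system \eqref{eq:ode}--\eqref{eq:end} has a solution. Every solution has the following properties.
\begin{itemize}
\item[(a)] $x'<0$, $p(t)=1$, $0<p<1$ on $(t,\infty)$, and $\pi^*$ is feasible.
\item[(b)] $s\ge0$, $s_0>0$, $n_0>0$, $b<d<2b$, $s_0\omega\le2/3$, and $bx_0\le1/3$.
\item[(c)] $v\ge\hat v\equiv1-\Delta/D\ge1/2$, where $\Delta=\frac12(2-d/b)(d+2b)\in(0,3b/2)$.
\end{itemize}
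\end{lemma}

\noindent\textbf{Proof.}
\emph{Step 1 (trajectories).} The normal mean residual life $\E[\theta-x_0\mid\theta>x_0]$ decreases continuously and strictly from $\infty$ to $0$. Let $\bar x$ be the point where it equals $b$. For $x_0<\bar x$, \eqref{eq:start} determines a unique $t>n_0$. This $t$ is continuous in $x_0$ and tends to $\infty$ as $x_0\uparrow\bar x$. By symmetry of $f$, the numbers $s_0$ and $n_0=\E_0\theta$ have the same sign.

Consider the maximal forward solution of \eqref{eq:ode} in the variables $(x,Y)$. Along it $Y$ is positive and increasing, $x$ is decreasing, and $D$ is increasing. Since $Y'\le2+2Y/D(t)$, the solution can end at a finite $\theta$ only if $x\to-\infty$.

Let $j=\theta-n-br$. Then $j(t)=0$, and \eqref{eq:flow} gives $Dj'=j+(D+br)v$. So $j>0$ after $t$. This gives $0<p<1$ there, and also $r<D/b$.

\emph{Step 2 (initial speed).} Let $\delta=-\E_0\iota$. Then $d=\omega+\delta$, $b=\omega-\delta$, and
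\[
v(t)=\frac{\omega+\delta}{\omega-\delta}\,e^{-s_0\omega}.
\]
If $s_0=0$ then $\delta=0$. Otherwise, by \eqref{eq:tanh}, $\delta/\omega$ lies strictly between $0$ and $\tanh(s_0\omega/2)$. Hence both $d-b$ and $1-v(t)$ have the sign of $s_0$.

\emph{Step 3 (two absorbing regions).} We have $v'/v=r'/r-\theta-vx$. At any point where $v=1$, this becomes $v'=2/Y-s$. Define the open regions
\[
\mathrm{I}=\{v>1,\ s<0\},\qquad \mathrm{II}=\{v<1,\ sY>2\}.
\]
In I, $s$ decreases, so $v$ cannot fall to $1$. In II, $s$ and $Y$ increase, so $v$ cannot rise to $1$. A trajectory therefore never leaves either region, and cannot enter both.

We claim that a trajectory solves \eqref{eq:end} if and only if it enters neither. After entering I we have $s\le-\varepsilon$ for some $\varepsilon>0$. Then $D'\ge Y(t)D^{-1}e^{\varepsilon(D-b)/2}$, and $D$ explodes at a finite $\theta$. After entering II we have $s\ge\varepsilon$. Then $v\le(D/b)e^{-\varepsilon(D-b)/2}$, which is integrable because $D'\ge1$, so $x$ stays bounded.

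Conversely, suppose the trajectory enters neither region. If $s_0<0$, it starts in I by Step 2. If $s_0=0$, then $v(t)=1$ and $v'(t)>0$, so it enters I at once. Hence $s_0>0$. If $s$ later became negative, there would be a point with $s<0$ and $s'<0$, which lies in I. So $s\ge0$ throughout, and the trajectory exists on all of $[t,\infty)$. If $x$ were bounded, then $s\to\infty$ and $v\to0$, and the trajectory would enter II. This proves the claim.

The set of $x_0$ whose trajectory enters I is open, by continuous dependence, and so is the set for II. The two sets are disjoint. The first contains all very negative $x_0$, and the second contains all $x_0$ near $\bar x$, by Step 2. They cannot cover the interval $(-\infty,\bar x)$, so a solution exists.

\emph{Step 4 (bounds).} For any solution we now have $s\ge0$, $s_0>0$, $n_0>0$, $d>b$, $v(t)<1$ and $D>3b$. Also $\Delta=\frac b2(4-d^2/b^2)<3b/2$.

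Since $s\ge0$, we have $v\le r$, so $Y'\ge2D'$. As $Y(t)=2(D(t)-\Delta)$, it follows that $Y\ge2(D-\Delta)\ge2D-3b$. Wherever $v<1$, avoiding II requires $s\le2/Y$. At such points
\[
\frac{s(D-b)}2\le\frac{D-b}{2D-3b}\le\frac23<\log2,\qquad\text{so}\qquad v>\frac r2\ge1-\frac\Delta D.
\]
At $\theta=t$ this yields $s_0\omega\le2/3$ and $d/b<2$, hence $\Delta>0$. So $v\ge\hat v$ also holds wherever $v\ge1$. Finally, $2x_0<s_0\le2/Y(t)\le2/(3b)$. This proves (b) and (c).

\emph{Step 5 (feasibility).} On the three regions of types, in increasing order, $\pi^*$ has
\[
(y,L)=(\theta+b,\ 0),\qquad \big(n_0,\ (\theta-x_0)^2\big),\qquad(\theta-br,\ b^2+bY).
\]
Both functions are continuous, and $L'=2(\theta+b-y)$ on each region. Above $t$, $y'=j'-v=(j+brv)/D>0$. Lemma~\ref{lem:index} gives \eqref{IC}.

Obedience holds at $n_0$ by \eqref{eq:start}, and actions above $t$ reveal the state. For bounded Borel $\varphi$ vanishing on $[n_0,\infty)$,
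\[
\E[\varphi(a)(\theta-a)]=-b\int_{-\infty}^{x_0}\varphi(u+b)f(u)\,du+b\int_t^\infty\varphi(n(\theta))\,r(\theta)f(\theta)\,d\theta=0,
\]
by the substitution $u=x(\theta)$. $\square$

\medskip
Fix a solution from now on. Let $M_i(\theta)=\int_0^\infty u^ie^{-\theta u-u^2/2}\,du>0$. Then $M_0=(1-F)/f$, $M_i'=-M_{i+1}$, and $\int_\theta^\infty(1-F)=fM_1$. Integration by parts gives $M_1=1-\theta M_0$ and $M_2=M_0-\theta M_1$. These identities and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mills}
(1+\theta^2)M_1+\theta M_2=1,\qquad M_2^2\le M_1M_3.
\end{equation}

On $[t,\infty)\subset(0,\infty)$, consider the linear system
\begin{equation}\label{eq:dual}
h'=\theta h-2(1-\alpha),\qquad D\alpha'=-(h'+\alpha).
\end{equation}
For a solution put $B=2(1-\alpha)$, $R=fh-B(1-F)$, $w=h'+\alpha$, and $z=w/D=-\alpha'$. Differentiating,
\begin{equation}\label{eq:ids}
h'=-BM_1+\frac{\theta R}{f},\qquad R'=-2z(1-F),\qquad w'=\Gamma-3z,
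\end{equation}
where $\Gamma\equiv h+\theta h'=BM_2+(1+\theta^2)R/f$. Write $c=\alpha(t)$, and write $B_0,R_0,w_0$ for the values of $B,R,w$ at $t$. For $u\in\R$ define
\[
\lambda(u)=h(t)+c(t-u),\qquad Q(u)=B_0M_0(u)+\frac{R_0}{f(u)}-\lambda(u).
\]
Then $Q(t)=0$ and $Q'(t)=w_0$.

\begin{lemma}[Multipliers for high types]\label{lem:mult}
System \eqref{eq:dual} has a solution with $\E_0Q=0$ and $R(\infty)=0$ such that, on $[t,\infty)$, $0<\alpha<1$, $R>0$, $0<w\le3\alpha$, and $0<h\le2M_0$.
\end{lemma}

\noindent\textbf{Proof.}
Let $q_1=\E_0M_0-M_0(t)$ and $q_2=1/f(t)-\E_0[1/f]$. Both are positive, because $M_0$ is decreasing and $|x_0|<t$. The condition $\E_0Q=0$ reads
\[
q_2R_0=2(1-c)q_1-cd.
\]
It determines the initial data as a continuous function of $c$. Let $c$ range over $[0,c_1]$, where $c_1=2q_1/(2q_1+d)<1$. Then $B_0>0$ and $R_0\ge0$, with $R_0=0$ only at $c_1$. So $Q$ is strictly convex. Since $Q(t)=0=\E_0Q$, we must have $w_0>0$.

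Follow the solution up to and including the first point where $\alpha R=0$, if there is one. On this range $w>0$. Indeed, at a first zero of $w$ we would have $B\ge B_0>0$ and $R\ge0$, so $w'=\Gamma>0$, which is impossible. Hence $\alpha'<0$ and $R'<0$ on this range. Moreover $\alpha$ and $R$ cannot vanish together, since that would give $w=-2M_1<0$.

The set of $c$ for which $\alpha$ vanishes first and the set for which $R$ vanishes first are therefore disjoint and relatively open. The first contains $0$ and the second contains $c_1$. So some $c$ lies in neither. For this $c$, the functions $\alpha$, $R$ and $w$ are positive on $[t,\infty)$, and $\alpha\le c<1$.

Suppose $R(\infty)>0$. Then $w\ge\theta R(\infty)/f-2$, while $D\le2\theta+b$ because $s\ge0$. So $z\to\infty$, contradicting $\alpha>0$. Thus $R(\infty)=0$, and $fh\to0$. Since $(fh)'=-Bf$, we get $fh=\int_\theta^\infty B\,dF$ and $0<h\le2M_0$. Finally $\theta M_0<1$ gives $h'\le2-B=2\alpha$. $\square$

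\medskip
Fix this solution. Define the convex quadratic
\[
\Psi(u)=uQ(u)-Q'(u)=2-3c-u\lambda(u),
\]
and write it as $\Psi(n_0+\xi)=\Psi_0-\gamma\xi+c\xi^2$. Since $f\Psi=-(fQ)'$, integration by parts gives
\begin{equation}\label{eq:Psi}
\E_0[(\theta-x_0)\Psi]=\E_0Q=0,\qquad\text{and}\qquad\Psi(t)=-w_0<0.
\end{equation}
Define also
\[
\hat k=\frac z{\hat v}=\frac{w}{D-\Delta},\qquad \zeta=\alpha+b\hat k,\qquad K=\frac{\max_{\theta\ge t}\zeta(\theta)-c}{b}.
\]
The maximum exists and $K>0$, because $\zeta(t)>c\ge\alpha$ and $\hat k\le2z\le6/D\to0$.

\begin{lemma}[Curvature bound]\label{lem:curv}
We have $\Psi_0>0$, $\gamma\ge3K/2$, and $\Psi_0+\gamma b\ge2bK$. If $b>1$, then also $bK\le c$.
\end{lemma}

\noindent\textbf{Proof.}
\emph{Step 1 (the pool).} Let $\xi=\theta-n_0$ and $V=\E_0\xi^2$, and recall that $\E_0\xi=0$. The two conditions in \eqref{eq:Psi} give
\begin{equation}\label{eq:gamma}
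\gamma=\frac{w_0+\Psi_0}{d}+cd,\qquad
(bd-V)\Psi_0=w_0V+cd\,\E_0[\xi(\xi+b)(d-\xi)].
\end{equation}
Here $(\xi+b)(d-\xi)=\omega^2-\iota^2$, so $bd-V=\E_0[\omega^2-\iota^2]>0$. The last expectation in \eqref{eq:gamma} equals $-\operatorname{Cov}_0(\iota,\iota^2)$. By \eqref{eq:tanh} this is the covariance of two increasing functions of $|\iota|$, so it is nonnegative. Hence
\begin{equation}\label{eq:Psi0}
\Psi_0\ge\frac{w_0V}{bd}>0.
\end{equation}
The ratio of the least to the greatest density on the pool is at least $e^{-s_0\omega-\omega^2/2}\ge\frac12(1-\omega^2/2)$. Comparison with the uniform distribution on the pool gives
\begin{equation}\label{eq:V}
V\ge\frac{\omega^2}{6}\Big(1-\frac{\omega^2}2\Big).
\end{equation}

Let $\beta=B_0M_2(t)$. Then $Q''\ge\beta$ on the pool. By Jensen's inequality $Q(n_0)\le0$, and so $Q'(n_0)=n_0Q(n_0)-\Psi_0<0$. Now $\gamma=Q''(n_0)-Q(n_0)-n_0Q'(n_0)$, and Taylor's formula at $t$ gives $Q(n_0)\ge-w_0d+\beta d^2/2$. Therefore
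\begin{equation}\label{eq:beta}
\gamma\ge\beta,\qquad w_0\ge\beta d/2.
\end{equation}

\emph{Step 2 (the tail).} Let $Z=\max_{\theta\ge t}z$, which exists because $z\to0$. Integrating $R'$ from infinity gives $R\le2ZfM_1$. By \eqref{eq:mills} and \eqref{eq:ids},
\begin{equation}\label{eq:Z}
\Gamma\le BM_2+2Z,\qquad w_0\le c+M_1(t)(2tZ-B_0).
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
Z>z(t)\quad\Longrightarrow\quad \Gamma\le9\beta/5\ \text{ on }[t,\infty)\quad\text{and}\quad w_0\le c.
\end{equation}
Let $\bar\beta=\max_{\theta\ge t}BM_2$, which exists because $M_2\to0$. We have $Dz'=\Gamma-(4+v)z$. At an interior maximum of $z$, therefore, $(4+v)Z\le\bar\beta+2Z$. Since $v\ge1/2$, this gives $Z\le2\bar\beta/5$.

If $\bar\beta$ were attained at an interior point, then $(BM_2)'=0$ there, and
\[
BM_3=2zM_2\le\tfrac45BM_2^2\le\tfrac45BM_1M_3.
\]
This is impossible because $M_1\le1$. So $\bar\beta=\beta$ and $Z\le2\beta/5$. Both parts of \eqref{eq:tail} now follow from \eqref{eq:Z}, the second because $tM_2(t)\le1$.

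\emph{Step 3 ($\zeta$ is maximized at $t$).} In this case
\[
K=\hat k(t)=\frac{2bw_0}{d(d+2b)}\le\frac{2w_0}{3d},
\]
so $\gamma\ge w_0/d\ge3K/2$. Combine \eqref{eq:gamma}--\eqref{eq:V} with $w_0\le3c$, $b\le\omega\le d$ and $bd\le\omega^2$:
\[
\Psi_0+\gamma b\ \ge\ \frac{bw_0}{d}\Big[1+\frac{V(b+d)}{b^2d}+\frac{cd^2}{w_0}\Big]
\ \ge\ \frac{bw_0}{d}\Big[1+\frac{2V}{\omega^2}+\frac{\omega^2}{3}\Big]
\ \ge\ \frac{4bw_0}{3d}\ \ge\ 2bK.
\]
Now let $b>1$. If $Z>z(t)$, then $w_0\le c$ by \eqref{eq:tail}. Otherwise $Z=w_0/D(t)\le w_0/3$. Since $2tM_1(t)\le2t/(1+t^2)\le1$, \eqref{eq:Z} then gives $w_0\le c+w_0/3$. In both cases $w_0\le3c/2$, and so $bK\le2w_0/3\le c$.

\emph{Step 4 ($\zeta$ is not maximized at $t$).} Let $\theta^*>t$ be a maximizer. Since $\alpha$ decreases, $\hat k(\theta^*)>\hat k(t)$. Since $\hat v$ increases, $z(\theta^*)>z(t)$. So \eqref{eq:tail} applies.

At $\theta^*$ the first-order condition is $b\hat k'=z=\hat v\hat k$. Differentiating $w=(D-\Delta)\hat k$ and using \eqref{eq:ids}, we find that at $\theta^*$
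\[
\Gamma=\hat k\Big[1+v+3\hat v+\hat v\,\frac{D-\Delta}{b}\Big]\ge\frac{15}{4}\,\hat k,
\]
because $v\ge\hat v\ge1/2$ and $D-\Delta\ge3b/2$. Hence $K\le\hat k(\theta^*)\le\frac4{15}\cdot\frac95\,\beta<\beta/2$. By \eqref{eq:beta} and \eqref{eq:tail}, $\gamma\ge2K$ and $bK\le\beta d/2\le w_0\le c$. These inequalities and $\Psi_0>0$ imply all the claims. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
We define $g$, extend $h$ below $t$, and find the minimizers of $\Phi(\theta,\cdot)$ for each type.

\emph{Step 1 (the price of obedience).} For $\theta\ge t$ define the line
\[
\ell_\theta(a)=h(\theta)+2b\alpha(\theta)-\alpha(\theta)(a-\theta).
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:lines}
\partial_\theta\ell_\theta(a)=z(\theta)\,\big(a-n(\theta)\big).
\end{equation}
Let $\hat g(a)=\min_{\theta\ge t}\ell_\theta(a)$. The function $n$ decreases from $n_0$ to $-\infty$. So the minimum is attained only at $\theta=t$ when $a\ge n_0$, and only where $n(\theta)=a$ when $a<n_0$. The function $\hat g$ is concave and $C^1$, with
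\[
\hat g'(n(\theta))=-\alpha(\theta),\qquad \hat g''(n(\theta))=-\frac{z(\theta)}{v(\theta)}\ge-\hat k(\theta)\quad(\theta>t).
\]
Put $\hat h(u)=\hat g(u+b)+b\hat g'(u+b)$. Then $\hat h=\lambda$ on $[x_0,\infty)$. By the definition of $K$,
\begin{equation}\label{eq:slopes}
-c\le\hat g'<0,\qquad -c-bK\le\hat h'<0\quad\text{(the latter except at $x_0$).}
\end{equation}
Set $g(a)=\hat g(a)$ for $a\le t$ and $g(a)=\ell_a(a)$ for $a>t$. Then $g\ge\hat g$, and $g$ grows at most linearly.

Let $\hat\Phi$ be \eqref{eq:Phi} with $\hat g$ in place of $g$. For $\theta\le t$ we have $\Phi(\theta,a)\ge\hat\Phi(\theta,a)$, with equality when $a\le t$. For these types it is therefore enough to show that the prescribed action uniquely minimizes $\hat\Phi$.

\emph{Step 2 (high types).} Let $\theta>t$. By \eqref{eq:dual}, $A(\theta)=\alpha(\theta)$, and so
\[
\Phi(\theta,a)-\Phi(\theta,\theta)=(a-\theta)\big[g(a)-\ell_\theta(a)\big].
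\]
For $a\le t$ the bracket is negative, except that it vanishes at $a=n(\theta)$. For $a>t$ it has the sign of $a-\theta$, by \eqref{eq:lines}. The minimizers are exactly $\theta$ and $n(\theta)$.

\emph{Step 3 (low types).} Set $h=\hat h$ on $(-\infty,x_0]$, and let $\theta<x_0$. For $a\ne\theta+b$,
\[
\frac{\partial_a\hat\Phi(\theta,a)}{a-\theta-b}
=2A(\theta)+\frac{\hat h(a-b)-\hat h(\theta)}{a-b-\theta}+\hat g'(a)
\ \ge\ \chi(\theta)-2bK,
\]
where $\chi(\theta)=2-3c-\theta\hat h(\theta)$ and the inequality uses \eqref{eq:slopes}. By Lemma~\ref{lem:curv},
\[
\chi(x_0)=\Psi(x_0)=\Psi_0+\gamma b+cb^2>2bK.
\]
We show that $\chi(\theta)\ge\chi(x_0)$. On $(-\infty,x_0]$ the function $\hat h$ is positive and decreasing, so $\chi$ is decreasing on $(-\infty,\min\{0,x_0\}]$. If $0\le\theta<x_0$, then $\hat h(\theta)\le\lambda(\theta)+bK(x_0-\theta)$, and $\Psi'\le-\gamma$ on $[\theta,x_0]$. Hence
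\[
\chi(\theta)\ge\Psi(x_0)+(\gamma-\theta bK)(x_0-\theta)\ge\Psi(x_0),
\]
since $\theta b\le1/3$ and $\gamma\ge3K/2$. So $\partial_a\hat\Phi$ has the sign of $a-\theta-b$, and $\theta+b$ is the unique minimizer.

\emph{Step 4 (pooled types).} On $(x_0,t]$ set
\[
\eta(\theta)=\frac{\int_{x_0}^\theta(u-x_0)\Psi(u)f(u)\,du}{2(\theta-x_0)^2f(\theta)},\qquad
h(\theta)=\lambda(\theta)-2(\theta-x_0)\eta(\theta).
\]
The function $\eta$ extends smoothly to $x_0$. The quadratic $\Psi$ is positive at $x_0$ and negative at $t$, so it changes sign once on the pool. By \eqref{eq:Psi}, $\eta>0$ on $(x_0,t)$ and $\eta(t)=0$. Thus $h$ is continuous at $x_0$ and at $t$, and it is Lipschitz on $\R$.

Define the operator
\[
\mathcal T\eta=\frac{\big(2(\theta-x_0)^2f\eta\big)'}{(\theta-x_0)f}=4\eta+2(\theta-x_0)(\eta'-\theta\eta).
\]
Then $\mathcal T\eta=\Psi$, which gives $A=c+\eta$. With $\ell_t$ in place of $g$, the expression \eqref{eq:Phi} is a quadratic in $a$ with leading coefficient $\eta$. It is stationary at $n_0$, by the choice of $h$ and because $\ell_t(n_0)=\lambda(x_0)+bc$. Therefore
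\begin{equation}\label{eq:pool}
\hat\Phi(\theta,a)-\hat\Phi(\theta,n_0)=\eta(\theta)(a-n_0)^2-\big(\ell_t(a)-\hat g(a)\big)(a-\theta).
\end{equation}
For $\theta\in(x_0,t)$ and $a\ne n_0$, this is clearly positive unless $\theta<a<n_0$. In that remaining case write $\theta=n_0-\sigma$ and $a=n_0-\tau$, with $0<\tau<\sigma<b$.

Let $G(\tau)=(\ell_t-\hat g)(n_0-\tau)$. Then $G(0)=G'(0)=0$, and \eqref{eq:slopes} gives $bG''\le bK+G'$. By Gronwall's inequality, $G''(\tau)\le Ke^{\tau/b}\le K/(1-\tau/b)$. Hence
\[
G(\tau)(\sigma-\tau)\le\frac{K\tau^2}{2}\cdot\frac{\sigma-\tau}{1-\tau/b}\le\frac{K\sigma}{2}\,\tau^2.
\]
It remains to show that $\eta>\eta_0$ on $(x_0,n_0)$, where $\eta_0(\theta)=K(n_0-\theta)/2$. Since $\theta>-\sigma$,
\[
\mathcal T\eta_0=K\big[2\sigma-(b-\sigma)(1+\theta\sigma)\big]\le2K\sigma+K(b-\sigma)(\sigma^2-1).
\]
By Lemma~\ref{lem:curv}, $2K\sigma<\Psi_0+\gamma\sigma$ for $0\le\sigma<b$. The second term is at most $c\sigma^2$: it is nonpositive if $b\le1$, and $bK\le c$ if $b>1$. So
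\[
\mathcal T\eta_0<\Psi_0+\gamma\sigma+c\sigma^2=\mathcal T\eta.
\]
Multiplying by $(\theta-x_0)f$ and integrating from $x_0$ gives $\eta>\eta_0$. Hence \eqref{eq:pool} is positive for all $a\ne n_0$.

\emph{Step 5 (optimality and uniqueness).} By Lemma~\ref{lem:match}(a), Steps 2--4 and Lemma~\ref{lem:verify}, $\pi^*$ is optimal. Any optimal mechanism agrees with it for almost every $\theta<t$. For almost every $\theta>t$, it recommends $n(\theta)$ with some probability $\tilde p(\theta)$ and $\theta$ otherwise. Obedience of both mechanisms gives
\[
\int_t^\infty\varphi(n(\theta))\,(\tilde p-p)(\theta-n)\,dF=0
\]
for all bounded Borel $\varphi$ vanishing on $[n_0,\infty)$. As $n$ is injective, $\tilde p=p$ almost everywhere. This proves (ii).

The argument applies to every solution of \eqref{eq:ode}--\eqref{eq:end}. All solutions therefore yield the same mechanism, hence the same $x_0$, and so they coincide. With Lemma~\ref{lem:match} this proves (i).

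For (iii), low types contribute $b^2F(x_0)=b^2\int_t^\infty r\,dF$ to the loss, and high types contribute $b\int_t^\infty r\,(\theta-n)\,dF$. Adding the pool's contribution gives the formula. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:talk}.}
An equilibrium outcome is feasible. Suppose it is optimal, so that it equals $\pi^*$. Let $T$ be the transcript and $P_\theta$ its law under type $\theta$. The action is almost surely $a(T)=\E[\theta\mid T]$. For almost every $\theta>t$ write
\[
P_\theta=p(\theta)P_\theta^-+(1-p(\theta))P_\theta^+,
\]
where $P_\theta^-$ and $P_\theta^+$ are the laws conditional on $a(T)=n(\theta)$ and on $a(T)=\theta$.

Let $S$ be a Borel set of transcripts, and let $\varphi$ be a bounded Borel function vanishing on $[n_0,\infty)$. The substitution $u=x(\theta)$ for the low types gives
\[
0=\E\big[\mathbf 1_S(T)\,\varphi(a)\,(\theta-a)\big]
=b\int_t^\infty\varphi(n(\theta))\,r(\theta)\big[P_\theta^-(S)-P_{x(\theta)}(S)\big]\,dF.
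\]
Letting $S$ range over a countable generating algebra shows that $P_\theta^-=P_{x(\theta)}$ for almost every $\theta>t$. Hence $P_\theta^+=(P_\theta-pP_{x(\theta)})/(1-p)$.

Fix the receiver's strategy. A probability law on transcripts is generated by some sender strategy if and only if the following holds in every round: conditional on the past and on the sender's current message, the receiver's message has the law her strategy prescribes. Necessity is clear. For sufficiency, let the sender use the conditional laws of his own messages given the past, and apply the Ionescu--Tulcea theorem.

These conditions are linear equations in the law. Both $P_\theta$ and $P_{x(\theta)}$ satisfy them, so the probability law $P_\theta^+$ does too. Type $\theta$ can therefore generate $P_\theta^+$ and obtain the action $\theta$ for sure. His loss would be $b^2<b^2+bY(\theta)=L(\theta)$, contradicting equilibrium. $\square$

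\section{Proof of Proposition \ref{prop:concave}}

\emph{Step 1 (upper bound).} Fix a feasible mechanism and let $W=\operatorname{Var}a$. Obedience gives the two aggregate constraints $\E a=\mu$ and $\operatorname{Cov}(\theta,a)=W$. The receiver's loss is thus $\operatorname{Var}\theta-W$. Let
\[
U(\theta)=\int\Big[(\theta+b-\mu)(a-\mu)-\tfrac12(a-\mu)^2\Big]\pi(da\mid\theta).
\]
Then $\E U=W/2$. As in Lemma~\ref{lem:index}, $y$ is finite and nondecreasing, and $U(\theta)=U(0)+\int_0^\theta(y-\mu)$.

Let $dy$ be the measure on $[0,1)$ with $y(\theta)=y(0)+dy([0,\theta))$ almost everywhere, and let $\nu=(1-F)\,dy$. The total mass of $\nu$ is $N=\mu-y(0)$. If $N=0$, then $W=0$. Otherwise let $\bar t$ be the mean of $\nu/N$. By Fubini's theorem and Jensen's inequality,
\[
W=\int(m_+-\mu)\,d\nu\le N\big(m_+(\bar t)-\mu\big),\qquad \E U=U(0)+W-N\bar t.
\]
So $U(0)=N\bar t-W/2$. The definition of $U$ gives $U(0)\le(\mu-b)N-N^2/2$. Therefore
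\[
N\le2(\mu-b-\bar t)+W/N\le m_+(\bar t)+\mu-2\bar t-2b,
\]
and $W\le W^*$.

\emph{Step 2 (attainment).} If $W^*=0$, the constant recommendation $\mu$ is optimal. Otherwise a maximizer $t$ is interior, and $W^*>0$ gives $a_1<\mu<a_2$. The condition $b\ge b_0$ gives $a_1\ge m_-(t)$. So there is $\phi\in[0,1)$ such that the types below $t$, together with a fraction $\phi$ of those above, have mean $a_1$.

Let types above $t$ receive $a_1$ with probability $\phi$ and $a_2$ otherwise. Both actions are obeyed. Type $t$ is indifferent between them, lower types prefer $a_1$, and higher types prefer $a_2$, so \eqref{IC} holds. Finally, $\operatorname{Var}a=(\mu-a_1)(a_2-\mu)=W^*$. $\square$

\end{document}
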